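\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{On the jamming phase transition in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sparse random frameworks whose constraints are inequalities. Place $n$ independent uniform points on the sphere $\Sp^d$, $d\ge2$, and join them along $G(n,c/n)$ by struts, which may lengthen but not shorten. We prove that this system jams exactly at $c=2c_d$, where $c_d$ is the $d$-orientability threshold, at which bar frameworks become rigid.

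If $c<2c_d$, then a.a.s.\ some infinitesimal motion strictly lengthens every edge. If $c>2c_d$, then a.a.s.\ there is a jammed cluster of an explicit linear size, which consists of all but $o(n)$ vertices of the force-balance core. The transition is discontinuous, and it is the same for every prescribed mixture of struts and cables.

Unlike the rank of a rigidity matrix, the solvability of a system of inequalities need not be visible in the local limit of the graph. We solve the problem on the limiting tree, and transfer the solution by a tail bound that holds simultaneously for all motions and all stresses of the finite framework.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Maxwell's rule compares the number of constraints in a structure with its number of degrees of freedom, and it presumes that the constraints are equations. In many of the materials to which it is applied they are inequalities: grains in contact can separate but cannot overlap, and a rope can slacken but cannot stretch. Frameworks with such members are called tensegrities \cite{RW}, and the rigidity of tensegrities made of struts is the standard mathematical description of jamming \cite{Con}.

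For bars, the phase transition in the random graph $G(n,c/n)$ was located by Kasiviswanathan, Moore and Theran \cite{KMT} in the plane, and recently by Peled \cite{Pel} in every dimension. It takes place at the $d$-orientability threshold $c_d$, where the $(d+1)$-core reaches $d$ edges per vertex. Much less is known about one-sided constraints. Schwarz, Liu and Chayes \cite{SLC}, and Jeng and Schwarz \cite{JS}, modeled jamming by core percolation and force-balance percolation. These models impose a local necessary condition at each particle, and do not ask whether a consistent system of forces exists. Lattices with random cables and struts were studied in the physics literature \cite{Ste,Gen}. In this paper we determine the threshold for the true jamming problem on a sparse random graph, in every dimension.

\medskip

Fix $d\ge2$ and let $p_1,\dots,p_n$ be independent uniform points on the unit sphere $\Sp^d\subset\R^{d+1}$. We work on the sphere because struts in $\R^d$ can always be relieved by a dilation. Every pair $uv$ has a label $\sigma_{uv}$, equal to $+1$ for a \emph{strut} and $-1$ for a \emph{cable}. The labels are arbitrary, but fixed in advance; the main example is $\sigma\equiv1$. Let $G\sim G(n,c/n)$ be independent of the points.

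Let $a_{uv}$ be $\sigma_{uv}$ times the unit tangent vector at $p_u$ that points away from $p_v$. A velocity field $q$ assigns a tangent vector $q_v$ to each $p_v$, and its \emph{strain} on $uv$ is
\[
(Rq)_{uv}=\langle a_{uv},q_u\rangle+\langle a_{vu},q_v\rangle .
\]
This is the rate at which a strut lengthens or a cable shortens. We call $q$ a \emph{motion} if $Rq\ge0$ on all edges of $G$, and a \emph{strict motion} if $Rq>0$ on all edges. A \emph{stress} is a function $\omega:E(G)\to[0,\infty)$ with $\sum_v\omega_{uv}a_{uv}=0$ for every $u$. By linear programming duality, there is either a strict motion or a nonzero stress, and not both. As usual, a.a.s.\ means with probability tending to one as $n\to\infty$.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $c>0$. For every choice of labels, the following hold a.a.s.
\begin{enumerate}
\item If $c<2c_d$, then $G$ has a strict motion.
\item If $c>2c_d$, then $G$ has a nonzero stress.
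\end{enumerate}
\end{theorem}

The second theorem describes the jammed phase. The \emph{trivial motions} are $q_v=\Omega p_v$ with $\Omega$ skew-symmetric. A set of vertices is \emph{jammed} if every motion agrees on it with a trivial motion. The \emph{force-balance core} of $G$ is the largest subgraph in which the vectors $a_{uv}$ at every vertex $u$ positively span the tangent space. Let $\hat p$ be the largest solution in $[0,1]$ of
\[
p=\P\big(\Poi(cp/2)\ge d\big),
\]
and put
\[
\rho=\rho(c)=\sum_{k>d}\P\big(\Poi(c\hat p)=k\big)\,\P\big(\Bin(k-1,\tfrac12)\ge d\big).
\]

\begin{theorem}\label{thm:cluster}
Fix $d\ge2$ and $c>0$. For every choice of labels, the following hold a.a.s.
\begin{enumerate}
\item If $c<2c_d$, then no set of more than $d+1$ vertices is jammed.
\item If $c>2c_d$, then the largest jammed set has $(\rho+o(1))n$ vertices. It lies in the force-balance core and contains all but $o(n)$ of its vertices. The largest support of a stress has $(c\hat p^2/2+o(1))n$ edges.
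\end{enumerate}
\end{theorem}

For $d=2$ the jammed fraction jumps from $0$ to about $0.63$ at $c\approx7.176$. For $d=3$ it jumps to about $0.83$ at $c\approx11.510$. On the limiting tree, local force balance becomes possible strictly earlier, as soon as $\hat p>0$. Thus force-balance percolation identifies the jammed cluster correctly, but not the point at which it appears.

\medskip

The factor $2$ comes from a classical phenomenon: inequalities with independent random signs behave like half as many equations. It underlies the theorems of Wendel \cite{Wen} and Cover \cite{Cov}, and McDiarmid's comparison of random orientations with percolation \cite{McD}. We use it in a form due to Stickney and Watson \cite{SW}. If the labels were independent fair coins, Theorem~\ref{thm:main} would follow quickly from this and from Peled's theorem. A network of struts has no such symmetry, since the directions of all its edges are determined by $n$ points. The symmetry appears only in its local limit, a Galton--Watson tree.

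Following \cite{BLS,Pel}, we therefore study the tree first. It carries a strict motion if $c<2c_d$ and a nonzero stress if $c>2c_d$, and both can be approximated by local rules. On $G$ such rules fail at a small fraction of the vertices. For the rank of a matrix this is harmless, but for inequalities it is not. A motion may have huge velocities exactly where the approximate stress is unbalanced, and these can loosen the whole structure. This obstruction is real. The one-dimensional version of our problem is acyclicity of a digraph, and Bender and Ron \cite{BR} showed that acyclicity cannot be tested by local sampling.

The main new step rules out this behavior in random graphs. We show that a large connected set of fast vertices forces a much larger set of moderately fast vertices around it. So every motion can be truncated at a negligible cost, and the same is true for every stress.

\medskip

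Section~\ref{sec:prelim} collects background. Section~\ref{sec:bars} turns Peled's rank formula into quantitative estimates, and Section~\ref{sec:tree} uses them to solve the problem on the tree. Section~\ref{sec:bounded} treats bounded motions of $G$, and Section~\ref{sec:tails} proves the tail bound. The main theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
We write $|\cdot|$ for the Euclidean norm and $x_-=\max(-x,0)$. Constants denoted by $C$ may change from line to line and may depend on $c$ and $d$. For a set of edges $F$, we write $V(F)$ for its vertices and $R_F$ for the corresponding rows of $R$.

\subsection{Tensegrities}\label{sec:tens}
Let $F$ be the set of edges on which some stress is positive. By strict complementarity \cite{Tuc}, every motion has zero strain on $F$, and some motion has positive strain on all other edges. Hence the motions span $\ker R_F$.

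Almost surely any $d$ of the vectors at a vertex are linearly independent. So a family of them has a nontrivial nonnegative dependence if and only if it positively spans, and in that case it has a dependence with all coefficients positive. In particular, the support of a stress lies in the force-balance core and has minimum degree at least $d+1$. Wendel's theorem \cite{Wen} states that $k\ge1$ independent uniform unit vectors in $\R^d$ positively span with probability
\begin{equation}\label{eq:wendel}
\P\big(\Bin(k-1,\tfrac12)\ge d\big).
\end{equation}

\subsection{Local convergence}
Identify each tangent space with $\R^d$ by an independent uniformly random isometry. On any fixed forest, the vectors $a_{uv}$ are then independent and uniform on $\Sp^{d-1}$, whatever the labels. This is seen by exposing the points outward from the roots.

Let $\Gamma$ be the graph $G(n,c/n)$ equipped instead with \emph{independent} uniform unit vectors $a_{uv}$, one for each ordered adjacent pair. Let $(T,o)$ be the $\Poi(c)$ Galton--Watson tree with such vectors. Motions and stresses of $\Gamma$ and $T$ are defined by the same formulas. In all three models we also attach to each edge an independent sequence of standard Gaussians, as auxiliary randomness.

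A \emph{factor} is a measurable function of the marked tree rooted at a vertex or at an edge. Here the edge-rooted tree consists of two independent Galton--Watson trees joined by the root edge $e$, and $\E\sum_{e'\ni o}f(e')=c\,\E f(e)$. A function of a rooted marked graph is \emph{local} if it depends only on a ball of fixed radius. Every factor in $L^k$, $1\le k<\infty$, is an $L^k$-limit of bounded local functions. The following facts follow from standard first and second moment calculations \cite{JLR}.
\begin{enumerate}
\item[(P1)] The average of a local function over the vertices, or the edges, of either $G$ or $\Gamma$ converges in probability to its expectation on $T$. This applies to every measurable function bounded by a polynomial in the size of the ball.
\item[(P2)] For every $0<\alpha<1$ there is $C$ such that a.a.s., for all $x$, every set of $xn$ vertices meets at most $Cx^\alpha n$ edges. (Apply H\"older's inequality to the degrees.)
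\item[(P3)] For every $\eta>0$ there is $x>0$ such that a.a.s.\ every set $U$ of at most $xn$ vertices spans at most $(1+\eta)|U|$ edges.
\end{enumerate}

\subsection{The force-balance core}\label{sec:core}
In any of the three models, let $D_0$ be the set of all directed edges, and let
\begin{equation}\label{eq:D}
(u,v)\in D_{r+1}\iff -a_{vu}\in\cone\{a_{vw}: w\ne u,\ (v,w)\in D_r\}.
\end{equation}
Let $S_r$ consist of the edges that lie in $D_r$ in both directions, and put $V_r=V(S_r)$. These sets are local, decrease with $r$, and increase with the graph. By induction, $S_r$ contains the force-balance core, and so the support of every stress.

On $T$, call a directed edge \emph{blocked} if it lies in every $D_r$, and put $S=\bigcap_rS_r$.

\begin{claim}\label{clm:core}
A directed edge of $T$ is blocked with probability $\hat p$. A vertex $v$ lies in $V(S)$ if and only if the vectors $a_{vw}$ with $(v,w)$ blocked positively span, and then the edges of $S$ at $v$ are exactly these edges $vw$. Moreover, $\P(e\in S)=\hat p^2$ and $\P(o\in V(S))=\rho$.
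\end{claim}
\begin{proof}
The event $(v,w)\in D_r$ depends only on the vectors at $w$ and beyond. If $b_r$ is its probability, then \eqref{eq:wendel} gives $b_{r+1}=\P(\Poi(cb_r/2)\ge d)$, so $b_r\downarrow\hat p$. By local finiteness, the blocked edges satisfy \eqref{eq:D} without the indices. The second assertion now follows from Section~\ref{sec:tens}, and the last from independence and \eqref{eq:wendel}.
\end{proof}

\subsection{The transition for bars}\label{sec:peled}
Let $\pi(b)$ be the largest solution of $p=\P(\Poi(bp)\ge d)$, so that $\hat p=\pi(c/2)$. Put
\[
\nu(b)=b\,\pi(b)^2/2-d\,\P\big(\Poi(b\pi(b))\ge d+1\big).
\]
The nullity of a set of edges is its size minus the rank of the corresponding rows.

\begin{theorem}[Peled {\cite[Theorem 1.1]{Pel}}]\label{thm:peled}
If $b<c_d$, then the generic $d$-dimensional rigidity matrix of $G(n,b/n)$ a.a.s.\ has independent rows. If $b>c_d$, then the nullity of its rows is a.a.s.\ $(\nu(b)+o(1))n$.
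\end{theorem}

For $b>c_d$, the $(d+1)$-core a.a.s.\ has $(b\pi(b)^2/2+o(1))n$ edges and $(\P(\Poi(b\pi(b))\ge d+1)+o(1))n$ vertices \cite{PSW}. Since $c_d$ lies strictly above the point where the core emerges, the fixed point $\pi(b)$ is stable:
\begin{equation}\label{eq:stable}
b\,\P\big(\Poi(b\pi(b))=d-1\big)<1.
\end{equation}
In particular $\pi$ is smooth there, and differentiation gives $\nu'(b)=\pi(b)^2/2$; see \cite[Section 6.2]{Pel}.

\section{Bar frameworks with random directions}\label{sec:bars}
Let $B$ be obtained from $R$ by dividing the columns of each vertex $v$ by $\sqrt{2\max(1,\deg v)}$. Then $\|B\|\le1$. For a set of edges $F$, let $\df_\delta(F)$ be the number of eigenvalues smaller than $\delta^2$ of $B_F^{\mathsf T}B_F$, acting on $(\R^d)^{V(F)}$. Adding or removing an edge of $F$ changes $\df_\delta(F)$ by at most $2d+1$.

This section concerns $\Gamma$. As in L\"uck's approximation theorem \cite{Luc}, we pass from ranks to singular values through lower bounds on determinants.

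\begin{lemma}\label{lem:minors}
A.a.s., every nonzero minor of $B$ has absolute value at least $e^{-Cn}$. Moreover, Theorem~\ref{thm:peled} also holds for the matrix $R$ with independent uniform unit vectors.
\end{lemma}
\begin{proof}
Fix the graph, with $m\le Cn$ edges. A minor $f$ of $R$ is an integer polynomial of degree at most $m$, affine in each vector $a_{uv}$. For a uniform unit vector $a$ we have $\E|\langle a,y\rangle+t|^{-1/4}\le C|y|^{-1/4}$ for all $y\in\R^d$ and $t\in\R$. Induction on the degree gives $\E|f|^{-1/4}\le C^m$ whenever $f\not\equiv0$. There are at most $2^{m+dn}$ minors, so Markov's inequality gives the bound for $R$. The rescaling of the columns costs a factor of at most $e^{Cn}$.

In particular, a minor that is not identically zero is almost surely nonzero. Substituting $a_{uv}=x_u-x_v$ gives the usual rigidity matrix, so the nullity of $R$ is at most the generic nullity. For $b>c_d$, counting the edges and vertices of the $(d+1)$-core gives the matching lower bound.
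\end{proof}

Let $A$ be a uniformly random subset of $E(\Gamma)$, and let $\tilde A$ be its $(d+1)$-core. Note that $A\sim G(n,c/(2n))$. Let $P$ be the orthogonal projection of $\R^A$ onto $\ker B_A^{\mathsf T}$, and let $\Pi$ be the orthogonal projection onto $\ker B_A$. Put
\[
\chi_e=P_{ee}\quad(e\in A),\qquad \chi_e=B_e\Pi B_e^{\mathsf T}\quad(e\notin A).
\]
General position gives $\chi_e=0$ for $e\in A\setminus\tilde A$.

\begin{lemma}\label{lem:linear}
For every $x>0$ there are $\tau,\delta>0$ such that a.a.s.\ the following hold.
\begin{enumerate}
\item No submatrix of $B$ has more than $xn$ singular values in $(0,\delta)$.
\item If $c<2c_d$, then $\chi_e>\tau$ for all but $xn$ edges outside $A$.
\item If $c>2c_d$, then $\chi_e>\tau$ for all but $xn$ edges of $\tilde A$, and $\df_\delta(\tilde A)\le xn$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nonzero singular values of a submatrix are at most $1$, and their product is at least $e^{-Cn}$ by the Cauchy--Binet formula. This proves (1). Put $b=c/2$.

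For (2), let $L=\{e\notin A:\chi_e\le\tau\}$. Extend a row basis of $A$ by a set $J\subset L$ to a row basis of $A\cup L$. The Gram determinant of this basis is at most $\tau^{|J|}$ and at least $e^{-Cn}$. Hence
\[
\rk(A\cup L)-\rk(A)\le Cn/\log(1/\tau).
\]
Add each edge outside $A$ with probability $\epsilon$, where $(1+\epsilon)b<c_d$. The resulting rows are a.a.s.\ independent, so $\epsilon|L|\le Cn/\log(1/\tau)+o(n)$.

For (3), let $L=\{e\in A:\chi_e\le\tau\}$. There is $J\subset L$ of size $\nul(A)-\nul(A\setminus L)$ such that $P_{JJ}$ is nonsingular. If the columns of $Y$ form a column basis of $B_A$, then $P=I-Y(Y^{\mathsf T}Y)^{-1}Y^{\mathsf T}$. Hadamard's inequality gives
\[
\tau^{|J|}\ge\det P_{JJ}=\frac{\det(Y_{A\setminus J}^{\mathsf T}Y_{A\setminus J})}{\det(Y^{\mathsf T}Y)}\ge e^{-Cn}.
\]
So $\nul(A\setminus L)\ge\nul(A)-Cn/\log(1/\tau)$. Now delete each edge of $A$ with probability $\epsilon$. The nullity of $A\setminus L$ drops by at most $\epsilon|A\setminus L|+o(n)$, and that of $A$ becomes $(\nu((1-\epsilon)b)+o(1))n$. Thus
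\[
\epsilon|A\setminus L|\ge\big(\nu(b)-\nu((1-\epsilon)b)-C/\log(1/\tau)-o(1)\big)n.
\]
Taking $\epsilon$ and then $\tau$ small, we get $|A\setminus L|\ge(b\nu'(b)-x/2)n\ge|\tilde A|-xn$. Finally, $\rk(\tilde A)=d|V(\tilde A)|-o(n)$, so the bound on $\df_\delta(\tilde A)$ follows from (1).
\end{proof}

\section{Motions and stresses of the limiting tree}\label{sec:tree}
\subsection{Random signs}
The following lemma is a form of the correspondence of Stickney and Watson \cite{SW} for linear complementarity problems.

\begin{lemma}\label{lem:sign}
Let $\phi(y)=\frac12y^{\mathsf T}Hy+h^{\mathsf T}y$ on $\R^m$, with $H$ positive definite. The minimizer of $\phi$ on a uniformly random orthant has the same distribution as its minimizer $y^A$ on a uniformly random coordinate subspace $\R^A$.
\end{lemma}
\begin{proof}
By continuity we may take $h$ generic. Then $y^A_e\ne0$ for $e\in A$, and $\partial_e\phi(y^A)\ne0$ for $e\notin A$. So $y^A$ is the minimizer on exactly one orthant, whose signs are those of these $m$ numbers. Every orthant has a unique minimizer, and it is of the form $y^A$. This is a bijection between orthants and sets $A$.
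\end{proof}

Let $g\in\R^{E(\Gamma)}$ be standard Gaussian and let $\lambda>0$. Define
\begin{align}
\omega^\lambda&=\operatorname*{argmin}_{\omega\ge0}\ \big(|\omega-g|^2+\lambda^{-1}|B^{\mathsf T}\omega|^2\big),\label{eq:stressprob}\\
z^\lambda&=\operatorname*{argmin}_{z}\ \big(|z-B^{\mathsf T}g|^2+\lambda^{-1}|(Bz)_-|^2\big).\label{eq:motionprob}
\end{align}
The first problem minimizes a quadratic function over the positive orthant, with solution $y=\omega^\lambda$. In the second, put $y=(Bz^\lambda)_-/\lambda$. Then $z^\lambda=B^{\mathsf T}(g+y)$, and $y$ satisfies the optimality conditions on the positive orthant for $H=\lambda I+BB^{\mathsf T}$ and $h=BB^{\mathsf T}g$.

The law of $(B,g)$ is unchanged if we multiply the pairs $(B_e,g_e)$ by independent signs. By Lemma~\ref{lem:sign}, \emph{a quantity that is invariant under sign changes of the triples $(B_e,g_e,y_e)$ keeps its distribution when $y$ is replaced by $y^A$.} This replacement turns $\omega^\lambda$ into $Xg$ and $z^\lambda$ into $X'B^{\mathsf T}g$, where
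\[
X=(I+\lambda^{-1}B_AB_A^{\mathsf T})^{-1}\ \text{on }\R^A,\qquad X'=(I+\lambda^{-1}B_A^{\mathsf T}B_A)^{-1},
\]
and $X$ is extended by zero outside $A$. Note that $P\preceq X\preceq I$ and $\Pi\preceq X'\preceq I$.

\subsection{Passing to the tree}
From now on $\lambda$ ranges over negative powers of $2$.

\begin{lemma}\label{lem:limit}
On $T$ there are a factor stress $\omega$ and a factor $z$ with $Bz\ge0$ that have the following property. For every $\epsilon>0$ and all small $\lambda$, some local function is within $\epsilon$ in mean square both of $\omega$ on $T$ and of $\omega^\lambda$ on a random edge of $\Gamma$. The same holds for $z$ and $z^\lambda$.
\end{lemma}
\begin{proof}
Let $u^\lambda$ be either minimizer, and let $m_\lambda\in[0,|g|^2]$ be the minimum value. We have $|u^\lambda|\le|g|$. Half of the objective is $1$-strongly convex with a $(1+1/\lambda)$-Lipschitz gradient. So the $k$-th step $u^{\lambda,k}$ of projected gradient descent from $0$ satisfies $|u^{\lambda,k}-u^\lambda|\le(1+\lambda)^{-k}|g|$. This step is a local function, and is therefore defined on $T$ as well.

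Strong convexity also gives $|u^\lambda-u^{\lambda'}|^2\le m_{\lambda'}-m_\lambda$ for $\lambda'<\lambda$. Along a subsequence of $n$, all the numbers $\E m_\lambda/n$ converge, and their limits are bounded and monotone in $\lambda$. By (P1) and Fatou's lemma, these upper bounds on mean square distances pass to $T$. Hence $u^{\lambda,k}$ converges in $L^2$ on $T$ as $k\to\infty$ and then $\lambda\to0$. The limit satisfies the stated constraint, since $|B^{\mathsf T}\omega^\lambda|^2$ and $|(Bz^\lambda)_-|^2$ are at most $\lambda|g|^2$.
\end{proof}

\begin{theorem}\label{thm:tree}
\leavevmode
\begin{enumerate}
\item If $c<2c_d$, then $T$ has a factor $q^*$, with all moments finite, that is almost surely a strict motion.
\item If $c>2c_d$, then $T$ has a factor stress $\omega^*$, with all moments finite, whose support is almost surely $S$.
\item If $c>2c_d$, then almost surely every edge of $S$ lies in the support of a square-summable stress.
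\end{enumerate}
\end{theorem}
\begin{proof}
The coordinates of $Xg$ and $X'B^{\mathsf T}g$ are conditionally Gaussian with variance at most $1$. So $\omega$ and $z$ have all moments finite.

Let $c>2c_d$, fix $x>0$, and let $e$ be a random edge of $\Gamma$. By Lemma~\ref{lem:linear} and the size of $\tilde A$, there is $\tau>0$ such that for large $n$,
\begin{equation}\label{eq:half}
2\,\P(e\in A,\ \chi_e>\tau)\ge\hat p^2-x.
\end{equation}
On this event $X_{ee}>\tau$, and $(Xg)_e$ is $X_{ee}g_e$ plus an independent Gaussian of variance at most $1$. Take $L$ large. Given $|g_e|\ge L$, with probability at least $1-x$ the number $(Xg)_e$ has the sign of $g_e$ and absolute value at least $1$. The event $\{|y_e|\ge1,\ \operatorname{sign}(y_e)g_e\ge L\}$ is invariant under sign changes. Therefore, for every $\lambda$,
\[
\P(\omega^\lambda_e\ge1\mid g_e\ge L)\ge\hat p^2-2x.
\]
By Lemma~\ref{lem:limit}, $\P(\omega_e>0\mid g_e\ge L)\ge\hat p^2-2x$ on $T$. Since $g$ is independent of the tree and its vectors, and $x$ is arbitrary, with probability at least $\hat p^2$ the conditional probability of $\{\omega_e>0\}$ given the tree and its vectors is positive. Construct copies $\omega^{(j)}$ of $\omega$ from independent Gaussians, and put $\omega^*=\sum_j2^{-j}\omega^{(j)}$. Then $\P(\omega^*_e>0)\ge\hat p^2=\P(e\in S)$, and the support of $\omega^*$ lies in $S$. This proves (2).

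If $c<2c_d$, then $2\,\P(e\notin A,\ \chi_e>\tau)\ge1-x$. Repeat the argument with the matrix $BX'B^{\mathsf T}$ and the invariant event
\[
\{y_e=0,\ |(Bz)_e|\ge1,\ \operatorname{sign}((Bz)_e)g_e\ge L\}.
\]
It gives $\P((Bz)_e>0\mid g_e\ge L)\ge1-2x$ on $T$. Summing copies of $z$ and undoing the rescaling of the columns proves (1).

For (3), replace $g$ in \eqref{eq:stressprob} by the $e$-th unit vector with a random sign. Then $|\omega^\lambda|\le1$ and $\P(\omega^\lambda_e>\tau)\ge\P(e\in A,\chi_e>\tau)$, while $\omega^\lambda=0$ when the sign is negative. Let $\lambda\to0$ and use \eqref{eq:half}. With probability at least $\hat p^2-x$, there is a stress of $\Gamma$ with norm at most $1$ and value at least $\tau$ at $e$. For every $r$, its restriction to the $r$-ball around $e$ witnesses a local event. By (P1) and compactness, $T$ has such a stress with probability at least $\hat p^2-x$. This forces $e\in S$, and we let $x\to0$.
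\end{proof}

\subsection{The core as a bar framework}
We return to the geometric model $G$.

\begin{lemma}\label{lem:stiff}
Let $c>2c_d$ and $x>0$. There is $\delta>0$ such that, for every large fixed $r$, a.a.s.\ $\df_\delta(S_r)\le xn$ in $G$.
\end{lemma}
\begin{proof}
We first show that for every $x'>0$ there are $\delta>0$ and a local set of edges $F$ with two properties. On $T$, the set $F$ differs from $\{\omega>0\}$ at the root edge with probability at most $x'$. In $G$, a.a.s.\ $\df_\delta(F)\le Cx'n$.

Take $\tau,\delta$ from Lemma~\ref{lem:linear} for $x'$. Take $0<t<x'\tau$ that is not an atom of $\omega_e$ and satisfies $\P(0<\omega_e\le t)<x'/2$. If $e\in A$ and $\chi_e>\tau$, then $|(Xg)_e|\le t$ with probability at most $t/\tau$. On the other hand,
\[
\sum_{e\in A\setminus\tilde A}\E_g(Xg)_e^2\le\tr(X-P),
\]
and by Lemma~\ref{lem:linear}(1) this is a.a.s.\ at most $x't^2n$ for small $\lambda$. So $\{e:|(Xg)_e|>t\}$ differs from $\tilde A$ in at most $Cx'n$ edges in expectation. Since $\df_\delta$ does not depend on the signs of the rows, we get $\E\df_\delta(\{\omega^\lambda>t\})\le Cx'n$ in $\Gamma$.

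Let $F$ be the set where a sufficiently accurate local function from Lemma~\ref{lem:limit} exceeds $t$. It has the first property, and $\E\df_\delta(F)\le Cx'n$ in $\Gamma$. The number $|V(F)|$ and the traces of the powers of $B_F^{\mathsf T}B_F$ are sums of bounded local functions. So the spectral distribution of this matrix has the same limit in $G$ as in $\Gamma$, and the second property holds with $\delta/2$.

Now choose $k$ so that, on $T$, the supports of $\omega^{(1)},\dots,\omega^{(k)}$ cover $S$ up to probability $x$. Construct $F_1,\dots,F_k$ for these copies with $x'=x/k$, and let $F$ be their union. Suppose that $z\in(\R^d)^{V(F)}$ is orthogonal to all the eigenvectors counted by the numbers $\df_\delta(F_j)$. Then $k|B_Fz|^2\ge\sum_j|B_{F_j}z|^2\ge\delta^2|z|^2$. Hence $\df_{\delta/\sqrt k}(F)\le Cxn$. For large $r$, the sets $F$ and $S_r$ a.a.s.\ differ in at most $Cxn$ edges, and the lemma follows after rescaling $x$.
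\end{proof}

\section{Bounded motions}\label{sec:bounded}
Throughout this section $c>2c_d$. We show that a bounded velocity field that nearly satisfies the constraints has nearly zero strain on the core, and that it is then nearly trivial there. It is essential that $\gamma$ below does not depend on the bound $M'$.

\begin{lemma}\label{lem:tight}
For all $s>1$ and $x,\xi>0$ there are $\gamma>0$ and $r_0$ such that, for all fixed $r\ge r_0$ and $M'$, a.a.s.\ the following holds. If $\max_v|q_v|\le M'$ and $\sum_{e\in S_r}((Rq)_e)_-^s\le\gamma n$, then $|Rq|\le\xi$ on all but $xn$ edges of $S_r$.
\end{lemma}
\begin{proof}
Put $s'=s/(s-1)$. Choose $t>0$ and $r_0$ so that $c\,\P(e\in S_{r_0},\ \omega^*_e<2t)<x/2$. Let $\omega'\ge0$ be a bounded local function, supported on $S_r$, whose distance from $\omega^*$ in $L^{s'}$ is a small number $\epsilon$. By (P1), a.a.s.\ $\omega'\ge t$ on all but $xn/2$ edges of $S_r$, and
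\[
\sum_u\Big|\sum_v\omega'_{uv}a_{uv}\Big|\le C\epsilon n+o(n),\qquad\sum_e(\omega'_e)^{s'}\le Cn,
\]
where $C$ does not depend on $r$ or $\epsilon$. By H\"older's inequality,
\[
\sum_e\omega'_e|(Rq)_e|=\sum_e\omega'_e(Rq)_e+2\sum_e\omega'_e((Rq)_e)_-\le C\big(\epsilon M'+\gamma^{1/s}+o(1)\big)n.
\]
This is less than $t\xi xn/2$ if $\gamma$ is small and $\epsilon$ is small in terms of $M'$.
\end{proof}

We say that $q$ is \emph{$\epsilon$-trivial} on a set $W$ if there is a skew-symmetric $\Omega$ with $|q_v-\Omega p_v|\le\epsilon$ for all but $\epsilon n$ vertices of $W$.

\begin{claim}\label{clm:pairs}
For every $0<\epsilon\le\rho/8$ there is $\kappa>0$ such that a.a.s.\ the following holds. If $|W|\ge\rho n/2$ and $q$ is not $\epsilon$-trivial on $W$, then $|(Rq)_{uv}|\ge2\kappa$ for at least $\kappa n^2$ pairs $uv$ in $W$, adjacent or not.
\end{claim}
\begin{proof}
Put $\varphi_{uv}=\langle p_v,q_u\rangle+\langle p_u,q_v\rangle$. The strain is $\pm\varphi_{uv}/\sin\operatorname{dist}(p_u,p_v)$, so it suffices to bound $|\varphi_{uv}|$ from below. By the uniform law of large numbers, there is $\theta>0$ such that a.a.s.\ each slab $\{p:|\langle p,y\rangle|<\theta\}$ with $|y|=1$ contains at most $\rho n/8$ points.

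Subtract a trivial motion that minimizes the $(\lfloor\epsilon n\rfloor+1)$-th largest value of $|q_v-\Omega p_v|$ on $W$, and divide by that value, which exceeds $\epsilon$. Now all but $\epsilon n$ vertices have $|q_v|\le1$, and for every $\Omega$ more than $\epsilon n$ vertices have $|q_v-\Omega p_v|\ge1$. Let $U=\{v\in W:|q_v|\le2/\theta\}$.

If $u\in W\setminus U$, then at least $\rho n/4$ vertices $v\in W$ satisfy $|q_v|\le1$ and $|\langle p_v,q_u\rangle|\ge2$, and so $|\varphi_{uv}|\ge1$. We may therefore assume that $|W\setminus U|\le\epsilon n/2$. Let $\bar q$ be the component of $q|_U$ orthogonal to the trivial motions. Then $\sum_U|\bar q_u|^2\ge\epsilon n/2$, and the matrix $Y=\sum_U\bar q_up_u^{\mathsf T}$ is symmetric. Hence
\[
\sum_{u,v\in U}\varphi_{uv}^2=2\sum_{u,v\in U}\langle p_v,\bar q_u\rangle^2+2\tr(Y^2)\ge\frac{\theta^2\rho\,\epsilon\,n^2}{4}.
\]
Since $|\varphi_{uv}|\le4/\theta$ on $U$, the claim follows.
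\end{proof}

\begin{lemma}\label{lem:rigid}
For every $\epsilon>0$ there are $x,\xi>0$ such that, for every large fixed $r$, a.a.s.\ the following holds. If $|Rq|\le\xi$ on all but $xn$ edges of $S_r$, then $q$ is $2\epsilon$-trivial on $V_r$.
\end{lemma}
\begin{proof}
Assume $\epsilon\le\rho/8$, and let $\kappa$ be given by Claim~\ref{clm:pairs}. Choose $c_1\in(2c_d,c)$ with $\rho(c_1)>\rho-\epsilon/2$. We may couple $G$ so that it a.a.s.\ contains $G_1\sim G(n,c_1/n)$ and $k=\lfloor(c-c_1)n/4\rfloor$ independent uniform pairs, which we call sprinkled. Put $F=S_r(G_1)$ and $W=V(F)$. For large $r$, a.a.s.\ $|V_r\setminus W|\le\epsilon n$. So it suffices to show that $q$ is $\epsilon$-trivial on $W$.

At a vertex $u\in W$, the vectors $a_{uw}$ with $(u,w)\in D_{r-1}(G_1)$ have a nonnegative dependence, so they positively span. By \eqref{eq:D}, every edge of $G\setminus G_1$ inside $W$ belongs to $S_r$.

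Let $x$ be small, and apply Lemma~\ref{lem:stiff} to $G_1$. Removing a row creates at most one more small eigenvalue. So for each $J\subset F$ with $|J|\le xn$ there is a subspace $L_J\subset(\R^d)^W$ of dimension at most $2xn$ such that, for all $q$,
\begin{equation}\label{eq:near}
\operatorname{dist}(q|_W,L_J)\le|R_{F\setminus J}\,q|/\delta.
\end{equation}
For $\tilde q\in\bigcup_JL_J$, let $E(\tilde q)$ be the set of pairs in $W$ on which $|R\tilde q|\ge3\kappa/2$. On any $k$ pairs, the trace of $E(\tilde q)$ is determined by $J$ and by the signs of $2k$ affine functions on $L_J$. So there are at most $\exp(C'x\log(1/x)n)$ traces, where $C'$ does not depend on $x$. This family does not depend on the sprinkled pairs.

For a family with at most $\Lambda$ traces on $k$ points, the Vapnik--Chervonenkis inequality \cite[Theorem 12.5]{DGL} bounds by $8\Lambda e^{-kt^2/32}$ the probability that some empirical frequency deviates from its mean by more than $t$. Hence, if $x$ is small, a.a.s.\ every $E(\tilde q)$ of size at least $\kappa n^2/2$ contains at least $\kappa k/2$ sprinkled pairs.

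Suppose that $q$ satisfies the hypothesis and is not $\epsilon$-trivial on $W$. Take $\xi<\kappa$ small in terms of $x$ and $\delta$. By \eqref{eq:near}, some $\tilde q\in\bigcup_JL_J$ satisfies $|q_v-\tilde q_v|\le\kappa/4$ outside a set of $xn$ vertices. By Claim~\ref{clm:pairs}, $|E(\tilde q)|\ge\kappa n^2/2$. Of the sprinkled pairs in $E(\tilde q)$, at most $C\sqrt x\,n$ meet the exceptional vertices, by (P2), and $o(n)$ are repeated or lie in $G_1$. For small $x$, more than $xn$ remain. These are edges of $S_r$ on which $|Rq|\ge\kappa>\xi$, a contradiction.
\end{proof}

\section{Large velocities and large forces}\label{sec:tails}
We treat motions and stresses together. A \emph{profile} is a function $f$ on the edges, of one of the following two kinds.
\begin{enumerate}
\item[(M)] Here $c>2c_d$, the field $q$ has nonnegative strain on $S$, and $f(uv)=\min(|q_u|,|q_v|)$ on $S$, with $f=0$ elsewhere. The \emph{height} of $v$ is $|q_v|$ if $v\in V(S)$, and $0$ otherwise. In $G$ we use $S_r$ in place of $S$.
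\item[(S)] Here $c\ge1$ and $f$ is a stress. The height of $v$ is $\max_{e\ni v}f(e)$.
\end{enumerate}
The goal of this section is the following theorem. The important point is that $\beta>1$.

\begin{theorem}\label{thm:tail}
In each case there are $\beta>1$ and $x_0>0$ with the following property. For arbitrarily large $M$ there is $M'\ge M$ such that, for every large fixed $r$, a.a.s.\ the following holds in $G$. Let $f$ be a profile such that the edges with $f\ge1$ meet at most $x_0n$ vertices. Let $U$ be the union of the components of the graph $([n],\{f\ge M\})$ that contain a vertex of height greater than $M'$. Then $|U|\le2M^{-\beta}n$.
\end{theorem}

\subsection{Growth on the tree}
For a finite subtree $X$ of $T$ containing $o$, an edge is \emph{hanging} if it has exactly one endpoint in $X$. We write $|X|$ for the number of vertices of $X$. We use the Mecke formula in the following form. The expected number of root-preserving embeddings of a given $k$-vertex tree in $T$ is $c^{k-1}$. In computing the expectation of a sum over these embeddings, we may treat the vectors on $X$ as independent and uniform, and give each vertex of $X$ an independent $\Poi(c)$ family of hanging copies of $T$.

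\begin{claim}\label{clm:animal}
Let $Y_{X,v}\ge0$ depend only on the vectors at $v$ and the subtrees hanging at $v$. Suppose that $\E e^{Y_{X,v}}\le2$, whatever the degree of $v$ in $X$. Then, with probability at least $1-e^{-L}$, every finite subtree $X\ni o$ satisfies $\sum_{v\in X}Y_{X,v}\le|X|\log(4ec)+L$.
\end{claim}
\begin{proof}
The expected number of $k$-vertex subtrees containing $o$ is $c^{k-1}k^{k-2}/(k-1)!\le(ec)^k$. Each fails with probability at most $2^k(4ec)^{-k}e^{-L}$.
\end{proof}

In particular, given $\epsilon>0$, a vertex property of sufficiently small probability is \emph{rare}: with probability tending to one as $K\to\infty$, it holds for at most $\epsilon K$ vertices of every subtree $X\ni o$ with at most $3K$ edges.

\begin{lemma}\label{lem:growth}
In each case there are $\beta>1$, $\epsilon,t\in(0,1)$ and an integer $N$, with $\epsilon N/10\ge t^{-\beta}\ge2$, such that the following holds with probability tending to one as $K\to\infty$. Let $X\ni o$ be a subtree with between $K$ and $3K$ edges, and let $f$ be a profile with $f\ge1$ on $X$. Then at least $\epsilon K$ vertices $v\in X$ are the root of a subtree with $N$ edges that meets $X$ only in $v$ and on which $f\ge t$. For this, the constraints on the profile are needed only within distance $3K+N+2$ of $o$.
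\end{lemma}
\begin{proof}
We first find many vertices of $X$ that pass a definite load to a hanging edge, and then show that such a load spreads. In this proof, assertions about all subtrees $X$ hold with probability tending to one as $K\to\infty$.

\smallskip\noindent\emph{Step 1, case (S).}
Call $v\in X$ \emph{active} if $f\ge\theta^2$ on some hanging edge at $v$. At least half of the vertices have degree at most two in $X$. At a leaf, the hanging edges carry total stress at least $1$. At a vertex of degree two, they carry at least the sine of the angle between the two vectors of $X$. For small $\theta$, it is rare that this sine is below $\theta$ or that there are more than $1/\theta$ hanging edges. So at least $K/4$ vertices are active.

\smallskip\noindent\emph{Step 1, case (M).}
Here $X\subset S$. Say that a family of vectors \emph{$\theta$-spans} if for every unit $y$ one of its members satisfies $\langle a,y\rangle\le-\theta$. Let $Z\sim\Poi(c\hat p)$. Let $\mu_\theta/c$ be the probability that $Z+2$ independent uniform unit vectors positively span, while the first $Z+1$ of them do not $\theta$-span. By \eqref{eq:wendel} and \eqref{eq:stable},
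\[
\lim_{\theta\to0}\mu_\theta=\frac c2\,\P\big(\Poi(c\hat p/2)=d-1\big)<1.
\]
Fix $\theta_0$ with $\mu=\mu_{\theta_0}<1$. The constant $\theta\le\theta_0$ is chosen below.

Say that $v$ \emph{pushes} $w$ if $\langle a_{vw},q_v\rangle<0$. No edge of $S$ is pushed in both directions. Call $v\in X$ \emph{active} if $\langle a_{vw},q_v\rangle\le-\theta|q_v|$ for some hanging edge $vw\in S$. Call it \emph{degenerate} if the vectors of $S$ at $v$ do not $\theta$-span, and \emph{passive} if it is not active and pushes exactly one neighbor in $X$. A vertex that is neither active nor degenerate pushes a neighbor in $X$. As $X$ is a tree, the vertices that push two or more neighbors in $X$ are no more numerous than those that push none. So the number $m$ of non-passive vertices satisfies
\begin{equation}\label{eq:m}
m\le3\,(\#\text{active}+\#\text{degenerate}).
\end{equation}
We claim that $m\ge\epsilon_1K$ for some $\epsilon_1>0$ that does not depend on $\theta$.

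Let $X_0$ be the smallest subtree containing $o$ and the non-passive vertices. By induction from the leaves, every vertex of $X\setminus X_0$ pushes its parent. Call a blocked edge $(u,v)$ \emph{soft} if the vectors $a_{vw}$, over the blocked edges $(v,w)$ with $w\ne u$, do not $\theta_0$-span. If $v\in X\setminus X_0$ has parent $u$, then $q_v$ shows that $(u,v)$ is soft.

The soft edges descending from a soft edge form a Galton--Watson process. Indeed, given the vectors at $v$ and which of its child edges are blocked, each blocked child edge is soft independently with probability $\P(\text{soft})/\hat p$. The mean number of offspring is therefore $\E[Z\mathbf 1_{\text{soft}}]/\hat p$, where $Z$ counts the blocked child edges, and this equals $\mu$ by Poisson size-biasing. Since $\mu<1$ and the offspring distribution has exponential moments, the total progeny has an exponential moment. Claim~\ref{clm:animal}, applied to the soft clusters hanging from $X_0$, gives $|X|\le C|X_0|+K/2$. Thus $k=|X_0|\ge K/(2C)$.

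Call a vertex of $X_0$ \emph{special} if it is $o$, is not passive, or has degree at least three in $X_0$. There are $j\le2(m+1)$ special vertices. Every other vertex of $X_0$ has two neighbors in $X_0$ and pushes exactly one of them. Its vectors in $S$ positively span, and without the pushed edge they do not $\theta_0$-span. In the Mecke formula for $X_0$, these are independent events of probability $\mu/c$.

Along a path of non-special vertices, the pushes form at most two runs, pointing away from each other. So there are at most $4^j\binom{k+2j}{2j}$ choices for the shape of $X_0$, its special vertices and the directions of these pushes. The expected number of such configurations is at most
\[
4^j\binom{k+2j}{2j}c^j\mu^{k-j}.
\]
This is at most $\mu^{k/2}$ when $j\le\epsilon_2k$, for a small constant $\epsilon_2$. Summing over these $j$ and over $k\ge K/(2C)$ shows that $j>\epsilon_2k$, which proves the claim.

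The probability that a family of independent uniform vectors positively spans but does not $\theta$-span tends to zero with $\theta$, uniformly in the size of the family. So degeneracy is rare for small $\theta$, and \eqref{eq:m} gives at least $\epsilon_1K/4$ active vertices.

\smallskip\noindent\emph{Step 2.}
Consider a hanging edge $vw$, assumed to be blocked in case (M). We define weights $\psi\ge0$ on $vw$ and the subtree beyond it, with $\psi(vw)=1$.

In case (M), let $\psi$ be square-summable and balanced at every vertex other than $v$, and put $h=2$. Such weights exist almost surely, by Theorem~\ref{thm:tree}(3) and the independence of the two sides of an edge. By Claim~\ref{clm:core}, their support lies in $S$ when $v\in V(S)$.

In case (S), put $\psi(xy)=\psi(ux)|\langle a_{xu},a_{xy}\rangle|$ for consecutive edges $ux$, $xy$. Choose $h\ge2$ so that $c\,\E|\langle a,a'\rangle|^h<1$ for independent uniform unit vectors $a,a'$. Then $\psi\in\ell_h$ almost surely.

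Call $vw$ \emph{good} if we can take $\|\psi\|_h\le1/\tau$, and every finite connected set $Q\ni w$ beyond $v$ has at most $|Q|/\tau$ boundary edges. By Claim~\ref{clm:animal}, the second condition also holds almost surely for small enough $\tau$. So we can fix $\tau$ such that having a hanging edge of this kind that is not good is rare. By Step 1, for some $\epsilon>0$ there are at least $\epsilon K$ vertices $v$ that are active through a good edge $vw$.

Fix such an edge and let $t\le\theta^2$, so that $f(vw)\ge t$. Let $Q$ be the set of vertices beyond $v$ that are joined to $w$ by edges with $f\ge t$. Suppose that $|Q|\le N$, and let $\partial Q$ be its boundary edges other than $vw$. We claim that
\begin{equation}\label{eq:flux}
\theta^2\le t\sum_{e\in\partial Q}\psi(e).
\end{equation}
In case (S), equilibrium at $x$ gives $f(ux)\le\sum_{y\ne u}f(xy)|\langle a_{xu},a_{xy}\rangle|$, and we iterate this through $Q$. In case (M), the balance of $\psi$ gives
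\[
\sum_{x\in Q}\sum_y\psi(xy)\langle a_{xy},q_x\rangle=0.
\]
Here $vw$ contributes at least $\theta$. An edge inside $Q$ contributes a nonnegative multiple of its strain. An edge $xy\in\partial Q$ with $\psi(xy)>0$ has $|q_y|<t$, so it contributes at least $-t\psi(xy)$. This proves \eqref{eq:flux}.

By H\"older's inequality, $\theta^2\le t\tau^{-1}(N/\tau)^{1-1/h}$. This is false for $N=\lfloor\kappa t^{-h/(h-1)}\rfloor$, where $\kappa>0$ is small and does not depend on $t$. So $|Q|>N$, which gives the required subtree. Finally, fix $1<\beta<h/(h-1)$ and take $t$ small.
\end{proof}

\subsection{Growth in the finite graph}
\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $\beta,\epsilon,t,N$ from Lemma~\ref{lem:growth}. Choose $x_0$ so that (P3) holds with $\eta=\epsilon/(100(N+1))$ for sets of at most $(N+1)x_0n$ vertices. Let $M=t^{-i}$ for an arbitrary positive integer $i$, and put $y=M^{-\beta}/40$.

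Take $K\ge100/\epsilon$ large. For large $r$, the sets $S_r$ and $S$ agree with high probability on any fixed ball of $T$. By (P1), a.a.s.\ all but $yn$ vertices of $G$ have a neighborhood that is a tree and satisfies the conclusion of Lemma~\ref{lem:growth}.

Let $\ell(H)$ be the number of vertices in components of $\{f\ge H\}$ with more than $K$ vertices. Fix $H\ge1$ and write $\ell=\ell(H)\le x_0n$. We claim that
\begin{equation}\label{eq:rec}
\ell(tH)\ge\epsilon N\,(\ell/10-yn).
\end{equation}
Take a spanning forest $\Phi$ of these components. By repeatedly cutting off a lowest piece, split it into edge-disjoint subtrees with between $K$ and $3K$ edges. The number of pieces lies between $\ell/(6K)$ and $\ell/K$. At most $yn/K$ of them consist only of exceptional vertices, and to the others we apply Lemma~\ref{lem:growth} with the profile $f/H$. We call the resulting subtrees branches. The vertices shared by several pieces have total multiplicity at most $2\ell/K$, and we discard the branches rooted at them. There remain at least $\epsilon(\ell/7-yn)$ branches. Their roots are distinct, and they leave their roots by edges outside $\Phi$.

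Process the branches in turn, starting from the graph $\Phi$. If a branch meets the current graph only in its root, add all of it. Otherwise add a shortest path in the branch from its root to another vertex of the current graph. This increases the number of edges minus the number of vertices by one, unless the path is a single edge that is already present. That edge must then be the last edge of an earlier such path, and each path is responsible for at most one exception.

The final graph has at most $(N+1)\ell$ vertices, and $\Phi$ has at most $\ell/K$ components. By (P3), the number of branches that were not added in full is at most
\[
2\big(\eta(N+1)\ell+\ell/K\big)\le\epsilon\ell/25.
\]
Each of the others brings $N$ new vertices into a large component of $\{f\ge tH\}$. This proves \eqref{eq:rec}. Hence $\ell(H)\le t^\beta\ell(tH)+10yn$, and iteration gives
\[
\ell(M)\le M^{-\beta}n+20yn\le\tfrac32M^{-\beta}n.
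\]

It remains to treat the small components. Choose $\kappa>0$ so that, for large $r$, a.a.s.\ all but $yn/K$ vertices have a $(K+1)$-ball that is a tree with the following property. In case (M), the vectors of $S_r$ $\kappa$-span at each of its vertices in $V_r$. In case (S), all its degrees are at most $1/\kappa$. Put $M'=M\kappa^{-K}$.

In case (M), a moving vertex $v\in V_r$ of such a ball pushes a neighbor $w$ in $S_r$ with $|q_w|\ge\kappa|q_v|$, and $w$ does not push $v$. In case (S), equilibrium continues each edge $e$ by another edge with stress at least $\kappa f(e)$. In both cases, a non-exceptional vertex of height greater than $M'$ starts a path of $K$ edges on which $f\ge M$. So $U$ contains at most $yn/K$ components with at most $K$ vertices, and $|U|\le\ell(M)+yn\le2M^{-\beta}n$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
In each subsection we take $\beta$ and $x_0$ from Theorem~\ref{thm:tail}, and fix $\alpha<1$ with $\alpha\beta>1$.

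\subsection{The unjammed phase}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By monotonicity we may assume $c\ge1$. The support of a nonzero stress has minimum degree at least three. So by (P3) there is $0<x\le x_0/2$ such that a.a.s.\ every such support has more than $xn$ edges. Choose $t>0$ with $c\,\P((Rq^*)_e<2t)<x/2$. Take a large $M$, and the corresponding $M'$, from Theorem~\ref{thm:tail}.

Let $q$ be a bounded local function that is very close to $q^*$ in $L^{2/(1-\alpha)}$. By (P1), a.a.s.\ $Rq\ge t$ on all but $xn/2$ edges, and
\[
\sum_e((Rq)_e)_-\le\frac n{MM'},\qquad\sum_v\big(\deg(v)|q_v|\big)^{1/(1-\alpha)}\le Cn,
\]
where $C$ does not depend on $M$.

Suppose that $\omega$ is a nonzero stress. Scale it so that its $\lceil xn\rceil$-th largest value is $1/2$. Then Theorem~\ref{thm:tail} applies and gives a set $U$. Obtain $\omega'$ from $\omega$ by setting to zero every value $\omega_e\ge M$ on an edge inside $U$. We have $\omega'\le M'$, and by (P2) at most $CM^{-\alpha\beta}n$ values were changed. Hence
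\[
\sum_e\omega'_e(Rq)_e\ge\frac t2\Big(\frac x2-CM^{-\alpha\beta}\Big)n-\frac nM.
\]
On the other hand, $\omega'$ is balanced outside $U$ and is less than $M$ on the edges that meet $U$. By H\"older's inequality,
\[
\sum_e\omega'_e(Rq)_e\le M\sum_{v\in U}\deg(v)|q_v|\le CM^{1-\alpha\beta}n.
\]
For large $M$ these bounds are incompatible. So there is no nonzero stress, and a strict motion exists.
\end{proof}

\subsection{The jammed phase}
\begin{claim}\label{clm:jam}
Let $c>2c_d$ and $0<x\le\min(x_0,1)$. For every large fixed $r$, a.a.s.\ there is a jammed set that contains all but $xn$ vertices of $V_r$.
\end{claim}
\begin{proof}
Fix $1<s<\alpha\beta$. By Lemmas~\ref{lem:tight} and~\ref{lem:rigid}, there is $\gamma>0$ with the following property. For all large $r$ and every $M'$, a.a.s.\ every field $q'$ satisfying
\begin{equation}\label{eq:trunc}
\max_v|q'_v|\le M',\qquad\sum_{e\in S_r}((Rq')_e)_-^s\le\gamma n
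\end{equation}
is $x/4$-trivial on $V_r$. Take $M$ large in terms of $\gamma$ and $x$, then $M'$ from Theorem~\ref{thm:tail}, and then $r$ large.

Let $q$ be a motion. Subtract a trivial motion so as to minimize the $\lceil xn\rceil$-th largest value of $|q_v|$ on $V_r$. Suppose that this value is positive, and scale it to $1/2$. Then Theorem~\ref{thm:tail} applies and gives a set $U$. Let $q'$ be equal to $q$ on $V_r\setminus U$ and to zero elsewhere, so that $|q'_v|\le M'$ for all $v$.

An edge of $S_r$ can have negative strain under $q'$ only if it joins $U$ to a vertex $v\notin U$. All vertices of $U$ have speed at least $M$, so in this case $|q_v|<M$. By (P2),
\[
\sum_{e\in S_r}((Rq')_e)_-^s\le CM^{s-\alpha\beta}n\le\gamma n.
\]
Thus \eqref{eq:trunc} holds. Consequently there is $\Omega$ with $|q_v-\Omega p_v|\le x/4<1/2$ for all but $xn/4+|U|<xn$ vertices of $V_r$. This contradicts the minimality.

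So every motion is trivial on all but $xn$ vertices of $V_r$. The convex cone of motions is therefore covered by finitely many linear subspaces, one for each exceptional set. It must be contained in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster} and Theorem~\ref{thm:main}(2)]
Let $F$ be the largest support of a stress, and let $W$ be a jammed set with more than $d+1$ vertices. The motions span $\ker R_F$, so every element of $\ker R_F$ is trivial on $W$. A nonzero field supported at a single vertex of $W$ is not trivial on $W$, since the other points span $\R^{d+1}$. Hence $W\subset V(F)$. If $c<2c_d$ then a.a.s.\ $F$ is empty, which proves Theorem~\ref{thm:cluster}(1).

Let $c>2c_d$, and let $W$ be a largest jammed set. The force-balance core contains $F$ and is contained in $S_r$. By (P1) and Claim~\ref{clm:core}, the limits of $|V_r|/n$ and $|S_r|/n$ decrease to $\rho$ and $c\hat p^2/2$ as $r\to\infty$. Since $x$ in Claim~\ref{clm:jam} is arbitrary, both $W$ and the core a.a.s.\ have $(\rho+o(1))n$ vertices.

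Finally, every motion has zero strain on the edges inside $W$, so these edges belong to $F$. By (P2) they include all but $C\sqrt x\,n$ edges of $S_r$. Hence $|F|=(c\hat p^2/2+o(1))n$, and in particular $F\ne\emptyset$.
\end{proof}

\section{Discussion}\label{sec:discussion}
Several questions are left open.
\begin{enumerate}
\item For $c>2c_d$, is the entire force-balance core jammed? Theorem~\ref{thm:cluster} allows $o(n)$ exceptional vertices.
\item How wide is the critical window, and does its shape depend on the labels?
\item Consider independent points in a domain of $\R^d$, with each edge a strut with probability $\vartheta$ and a cable otherwise. For $\vartheta\ne1/2$ even the limiting tree lacks the sign symmetry, and for $\vartheta\in\{0,1\}$ there is never a nonzero stress. Is there a sharp threshold for every $\vartheta\in(0,1)$, and how does it depend on $\vartheta$ and on the domain?
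\item The rank estimate of \cite{Pel} holds for all regular graphs of large girth. In Sections~\ref{sec:bounded} and~\ref{sec:tails} we used more than the local limit, namely sprinkling and the sparsity of small sets. Which expansion properties of a deterministic graph ensure that its local limit decides whether it is jammed?
\end{enumerate}

\end{document}
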